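\documentclass[10pt,letterpaper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Exact limits on stable single-photon interference in a long fiber-optical Mach-Zehnder interferometer with continuous phase adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the highest single-photon visibility of a fiber-optical Mach-Zehnder interferometer whose arms undergo phase diffusion and are stabilized in real time with a coherent reference. With $\beta_j^2$ reference photons per diffusion time in arm $j$, it is $\prod_j I_1(2\beta_j)/I_0(2\beta_j)$, at every photon flux and over all quantum receivers. One homodyne loop per arm attains it for any user-chosen phase. We also find the least rate at which errors build up in the accumulated fiber phase, which matters when the reference and the single photons have different wavelengths. This rate is half of that caused by the cycle slips of the loops, and we give an observable that attains it. The results are theoretical.
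\end{abstract}

\noindent Several tasks in quantum communication, among them quantum repeaters \cite{Sangouard} and twin-field key distribution \cite{Lucamarini}, rely on a single photon interfering after long paths in separate fibers. The fiber phases must then be followed with reference light. This light is attenuated by the link and scatters into the quantum channel, so it is important to know how much stability a given number of reference photons can provide.

The two output probabilities of a Mach-Zehnder (MZ) interferometer are $[1\pm V\cos\theta]/2$, where $\theta$ is the chosen phase and $V$ is the visibility left by the uncorrected fluctuations. Xavier and von der Weid obtained $V=0.97$ with adjustable $\theta$ over 1 km, using a reference at a second wavelength \cite{Xavier}. Two-wavelength schemes have since reached 600 km and 1000 km \cite{Pittaluga,Liu23}, and separately stabilized fibers have been combined into an MZ interferometer \cite{Nardelli}. Recently a Bayesian photon-counting lock has worked at the shot-noise limit of a Gaussian approximation \cite{Liu26}. On the theoretical side, Berry and Wiseman analyzed a homodyne loop for a diffusing phase at high flux \cite{BW}. Pope, Wiseman and Langford compared it with other schemes at lower flux, and left open even whether it measures the best quadrature \cite{Pope}. Cram\'er-Rao bounds do hold for all measurements \cite{TWC}, and have lately been extended to general noisy probes with feedback \cite{Roda}. However, a lower bound on a variance does not bound a visibility, and these bounds take no account of cycle slips.

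In this letter we give, for the first time to our knowledge, the exact optimum over all quantum receivers at every reference flux. We first prove that the loop of \cite{BW}, applied to each arm, gives the highest possible visibility. When the arms are unequally noisy it can exceed every lock based on interfering the two references, including those of \cite{Xavier,Liu26}. We then show that this loop is not optimal for counting fringes, and find a measurement that is. For a photon sent at a prescribed time, it doubles the interval over which a two-wavelength interferometer keeps a given visibility.

The setup is as follows. The arms $j=1,2$ impose independent Wiener phases $\phi_j(t)$, whose increments have variance $\kappa_j$ per unit time and whose initial values are uniformly random. This is the noise model of \cite{Liu26,BW,Pope}. A continuous coherent reference of negligible linewidth crosses each arm once and leaves it with constant photon flux $N_j$. We write
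\begin{equation}
\beta_j=\sqrt{N_j/\kappa_j},\qquad R(\beta)=I_1(2\beta)/I_0(2\beta),
\end{equation}
where $I_k$ are the modified Bessel functions. For the moment we neglect the wavelength difference between the channels, so that a photon arriving at time $T$ is in the state $(e^{i\theta+i\phi_1(T)}|1\rangle+e^{i\phi_2(T)}|2\rangle)/\sqrt2$. A receiver is any two-outcome measurement, independent of $\theta$, on this photon and on the reference light received during $[0,T]$. This includes feedback, local oscillators, and coherent interactions between photon and reference. No photon is discarded, and $V$ is the amplitude with which the difference of the two outcome probabilities oscillates in $\theta$.

The interferometer is stabilized by separating the reference from each arm before the output coupler, and beating it with a strong local oscillator of phase $\Phi_j$. An ideal homodyne detector gives $dy_j=2\sqrt{N_j}\sin(\phi_j-\Phi_j)\,dt+dW_j$, where $W_j$ is a standard Wiener process, and we set $d\Phi_j=\sqrt{\kappa_j}\,dy_j$ \cite{BW,Pope}. When treating one arm we drop its index and choose the time unit so that $\kappa=1$. The error $x=\phi-\Phi$ then obeys
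\begin{equation}\label{loop}
dx=-2\beta\sin x\,dt+d\phi-dW .
\end{equation}
Modulo $2\pi$ it relaxes to the Tikhonov density $e^{2\beta\cos x}/[2\pi I_0(2\beta)]$ \cite{Viterbi}, for which the mean of $e^{ix}$ is $R(\beta)$.

To adjust the phase, a modulator applies $\theta-\Phi_1+\Phi_2$ to the photon in arm 1, after the reference has been removed. The loops never see this modulator, so $\theta$ may take any value at any time. In the steady state the visibility is
\begin{equation}\label{Vmax}
V_{\max}=R(\beta_1)R(\beta_2).
\end{equation}
Our first result is that \emph{every receiver has $V\le V_{\max}$, for all $T$, $\beta_1$ and $\beta_2$.}

To prove it we represent the quantum state of one reference beam by a function of two paths. Let $\E$ denote the average over \emph{independent} standard Brownian motions $\phi_t$ and $\Phi_t$ on the circle, both started uniformly. Inner products of path functions are taken with respect to $\E$, and time integrals run over $[0,T]$ unless indicated. For a continuous complex function $f(t)$ define the It\^o exponential
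\begin{equation}
\cE_f[\Phi]=\exp\Big(-i\int fe^{-i\Phi}d\Phi+\tfrac12\int f^2e^{-2i\Phi}dt\Big).
\end{equation}
Multiplying two of them gives
\begin{equation}\label{prod}
\overline{\cE_g}\,\cE_f=e^{\int\bar gf\,dt}\exp\Big(\int b\,d\Phi-\tfrac12\int b^2dt\Big),\qquad b=i\bar ge^{i\Phi}-ife^{-i\Phi}.
\end{equation}
Since $b$ is bounded, the last exponential is a martingale, and hence
\begin{equation}\label{overlap}
\E\big[\,\overline{\cE_g}\,\cE_f\mid\Phi_0\big]=e^{\int\bar gf\,dt}.
\end{equation}
This is the overlap of the unnormalized coherent states $|g)$ and $|f)$. Therefore the maps $J_m:|f)\mapsto e^{-im\Phi_0}\cE_f$, $m\in\mathbb Z$, extend to isometries from the Fock space of the beam into $L^2(\Phi)$, with mutually orthogonal ranges. An operator $K$ on the beam is represented by $\sum_mJ_mKJ_m^\dagger$, which we also call $K$. Put $u_t=e^{i(\phi_t-\Phi_t)}$ and
\begin{equation}\label{Psi}
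\Psi=Ce^{\beta u_0}\,\cE_{\beta e^{i\phi}}[\Phi],\qquad C=\frac{e^{-\beta^2T/2}}{\sqrt{I_0(2\beta)}},\qquad a_m=\frac{\beta^m}{m!\sqrt{I_0(2\beta)}} .
\end{equation}
For a fixed path $\phi$ we have $\Psi=\sum_{m\ge0}a_me^{im\phi_0}J_m\psi_\phi$, where $\psi_\phi$ is the normalized coherent state of amplitude $\beta e^{i\phi_t}$. As $\sum a_m^2=1$, the unit vector $\Psi$ reproduces all joint expectation values of the fiber phase and the beam. The $a_m$ are the amplitudes of a Barut-Girardello state \cite{BG}, which is only a device of the proof.

The reason for this choice is a symmetry. It\^o's formula gives $du=iu\,(d\phi-d\Phi)-u\,dt$. The backward It\^o integral, whose integrand is evaluated at the later end of each step, is $\int u\,\overleftarrow{d\phi}=\int u\,d\phi+i\int u\,dt$. Together these give
\begin{equation}\label{ito}
u_0-i\int u\,d\Phi=u_T-i\int u\,\overleftarrow{d\phi},
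\end{equation}
so that
\begin{equation}\label{mirror}
\Psi=Ce^{\beta u_T}\,\tilde\cE_{\beta e^{-i\Phi}}[\phi],\qquad
\tilde\cE_h[\phi]=\exp\Big(-i\int he^{i\phi}\,\overleftarrow{d\phi}+\tfrac12\int h^2e^{2i\phi}dt\Big).
\end{equation}
In other words $\Psi$ is invariant under the mirror map $(\phi_t,\Phi_t)\mapsto(-\Phi_{T-t},-\phi_{T-t})$, which also preserves $\E$. A related exchange of input and output occurs in the Brownian analogues of Burke's theorem \cite{OY}. The mirror image of (\ref{overlap}) shows that the maps $\tilde J_n:|h)\mapsto e^{in\phi_T}\tilde\cE_h$ are isometries from a second Fock space $\mathcal F$ into $L^2(\phi)$, again with orthogonal ranges.

The bound now follows. Expanding $e^{\beta u_T}$ in (\ref{mirror}) gives $\Psi=\sum_{n\ge0}a_n\tilde J_n\chi_n$, where $\chi_n=e^{-in\Phi_T-\beta^2T/2}|\beta e^{-i\Phi})$ is a unit vector of $\mathcal F\otimes L^2(\Phi)$. Multiplication by $e^{i\phi_T}$ turns $\tilde J_n$ into $\tilde J_{n+1}$, while an operator on the beam acts on $L^2(\Phi)$ alone. For $X=\E[e^{i\phi_T}|\psi_\phi\rangle\langle\psi_\phi|]$ and any $\|K\|\le1$ we thus have
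\begin{equation}\label{bound}
|\mathrm{tr}\,KX|=|\langle\Psi,e^{i\phi_T}K\Psi\rangle|=\Big|\sum_na_{n+1}a_n\langle\chi_{n+1},K\chi_n\rangle\Big|\le\sum_na_{n+1}a_n=R(\beta).
\end{equation}
The last sum has the form of Holevo's optimum for a pure state \cite{Holevo}, and it is the mirror symmetry that makes it apply to the mixed state of the beam. Equation (\ref{bound}) says that the trace norm obeys $\|X\|_1\le R(\beta)$. If $M$ is the difference of the two measurement operators of a receiver, then $\|\langle2|M|1\rangle\|\le1$, and
\[
V=\big|\mathrm{tr}\big[\langle2|M|1\rangle\,(X_1\otimes X_2^\dagger)\big]\big|\le\|X_1\|_1\|X_2\|_1\le V_{\max}.
\]
This proves the first result.

A stronger restriction applies to locks that mix the two references on a coupler and detect the intensity or count photons \cite{Xavier,Liu26}. Whatever their estimator and phase feedback, their statistics involve only $\phi_1-\phi_2$. Their visibility is therefore unchanged if $\kappa=\kappa_1+\kappa_2$ is shared differently between the arms, and the first result gives
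\begin{equation}\label{direct}
V\le\inf_{0<s<\kappa}R\big(\sqrt{N_1/s}\,\big)\,R\big(\sqrt{N_2/(\kappa-s)}\,\big).
\end{equation}
Take for example $N_1=N_2=\beta^2\kappa$ and $\kappa_2\to0$. The two loops give $R(\beta)$, whereas (\ref{direct}) allows at most $R(\sqrt2\beta)^2$. These values are $0.70$ and $0.63$ for $\beta^2=1$, and $0.30$ and $0.17$ for $\beta^2=0.1$. Their ratio diverges as $1/(2\beta)$ at low flux. At high flux, where $R\simeq1-1/(4\beta)$ and the linear theory applies, such locks need at least twice as much light for the same visibility.

We now restore the wavelength difference. If the two channels are aligned at $t=0$, the photon acquires the phase $\phi_j(T)+\delta\,\Delta\phi_j$ in arm $j$. Here $\Delta\phi_j$ is the change of $\phi_j$ over $[0,T]$, whole turns included, and $\delta$ is the relative frequency difference, about $10^{-3}$ in \cite{Xavier}. Correcting this term, as is done in \cite{Liu23}, requires counting fringes. Let $\sigma(T)$ be the infimum, over all measurements of the references, of the root-mean-square error in $\Delta\phi_1-\Delta\phi_2$. Our second result is that, \emph{for fixed $\beta_j>0$ and $T\to\infty$,}
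\begin{equation}\label{drift}
\sigma(T)=\sqrt{DT}+O(1),\qquad D=\frac{\kappa_1}{I_0(2\beta_1)^2}+\frac{\kappa_2}{I_0(2\beta_2)^2},
\end{equation}
\emph{whether or not the initial phases are known, while the count $\Delta\Phi_1-\Delta\Phi_2$ kept by the loops has error $\sqrt{2DT}+O(1)$.} For comparison, the Cram\'er-Rao bound on the mean-square error of a coherent beam with known initial phase saturates at $1/(2\beta)$ per arm, and so misses this growth entirely.

We begin with the loop in one arm, and abbreviate $I_0=I_0(2\beta)$. By (\ref{prod}) and Girsanov's theorem, $|\Psi|^2$ is the probability density of the stationary loop (\ref{loop}). Its error is thus $\|\varepsilon\|$, where $\varepsilon=(\Delta\phi-\Delta\Phi)\Psi$. The function $G(x)=I_0^{-1}\int_0^xe^{-2\beta\cos s}ds$ differs from $x$ by a bounded function. By (\ref{loop}), $G(x_t)$ is a martingale whose variance grows at the rate $2\langle G'^2\rangle=2/I_0^2$. Hence
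\begin{equation}\label{LJ}
\|\varepsilon\|=\sqrt{2T}/I_0+O(1),
\end{equation}
which is the known diffusion law in a periodic potential \cite{LJ}.

Next we split this error into orthogonal parts. Let $\Pi=\sum_{m\ge0}J_mJ_m^\dagger$ and $Q=\sum_{m\in\mathbb Z}J_mJ_m^\dagger$ act on $L^2(\Phi)$, and let $\tilde\Pi$ and $\tilde Q$ be their mirror images on $L^2(\phi)$. All four projectors fix $\Psi$. Since $\Delta\phi$ commutes with $\Pi$, and $\Delta\Phi$ with $\tilde\Pi$, we have the orthogonal decomposition
\begin{equation}\label{split}
\varepsilon=(1-\tilde\Pi)\Delta\phi\,\Psi-(1-\Pi)\Delta\Phi\,\Psi+\Pi\tilde\Pi\varepsilon .
\end{equation}
By the mirror symmetry the first two terms have the same norm, which we call $L$. We shall show that the third is bounded, that the second can be removed, and that the first cannot.

To find the third term we test it against $F=e^{-im\Phi_0}\cE_g[\Phi]\,e^{in\phi_T}\tilde\cE_h[\phi]$, with $m,n\ge0$ and smooth $g,h$. These vectors span a dense subspace of the range of $\Pi\tilde\Pi$. For fixed $\phi$, the martingale in (\ref{prod}) allows $\Delta\Phi$ to be replaced in $\langle F,\Delta\Phi\,\Psi\rangle$ by $\int(i\bar ge^{i\Phi}-i\beta u)\,dt$. By symmetry $\Delta\phi$ can be replaced by $\int(i\bar he^{-i\phi}-i\beta u)\,dt$, and so
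\begin{equation}\label{test}
\langle F,\varepsilon\rangle=-i\int\big\langle F,(\bar ge^{i\Phi_t}-\bar he^{-i\phi_t})\Psi\big\rangle\,dt .
\end{equation}
Now apply (\ref{ito}) on $[0,t]$ only, and average over the past of $\phi$ and the future of $\Phi$ using (\ref{overlap}) and its mirror image. Since past and future are independent given the present, this yields $\E[\bar F\Psi\mid\phi_t,\Phi_t]=C\,p\,e^{\beta u_t}q$, with
\begin{align*}
p&=\E\Big[e^{im\Phi_0}\,\overline{\cE_g^{[0,t]}}\,e^{\beta\int_0^t\bar he^{-i\Phi}ds}\Bigm|\Phi_t\Big]=\sum_kp_k(t)e^{ik\Phi_t},\\
q&=\E\Big[e^{-in\phi_T}\,\overline{\tilde\cE_h^{[t,T]}}\,e^{\beta\int_t^T\bar ge^{i\phi}ds}\Bigm|\phi_t\Big]=\sum_kq_k(t)e^{-ik\phi_t},
\end{align*}
where a superscript gives the interval of integration. By It\^o's formula the Fourier coefficients obey
\begin{equation}\label{pq}
\begin{aligned}
\dot p_k&=-\tfrac12k^2p_k+k\bar g\,p_{k-1}+\beta\bar h\,p_{k+1},&\quad p_k(0)&=\delta_{km},\\
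-\dot q_k&=-\tfrac12k^2q_k+k\bar h\,q_{k-1}+\beta\bar g\,q_{k+1},& q_k(T)&=\delta_{kn}.
\end{aligned}
\end{equation}
In terms of $c_k=\int(\bar g\,p_{k-1}q_k-\bar h\,p_kq_{k-1})\,dt$, equations (\ref{test}) and (\ref{pq}) give
\begin{equation}\label{ck}
\langle F,\varepsilon\rangle=-iC\sum_{k\ge0}\frac{\beta^k}{k!}c_k,\qquad
\big[p_kq_k\big]_0^T=kc_k-\beta c_{k+1}.
\end{equation}
Similarly, $\langle F,\Psi\rangle=C\sum_{k\ge0}\beta^kp_kq_k/k!$ at every $t$.

We claim that $c_0=0$. For $\lambda\ge1$, the logarithmic growth rate of $\sum_k\lambda^{-k}|p_k|$ under (\ref{pq}) is at most $\sup_k(-k^2/2+|k+1||g|/\lambda+\beta\lambda|h|)$. Gronwall's inequality, applied to finite truncations of (\ref{pq}), then gives $\sum_k\lambda^{-k}|p_k|\le e^{\gamma\lambda}$ on $[0,T]$, with $\gamma$ independent of $\lambda$. The same holds for $q$. Taking $\lambda=1$ shows that the $p_k$, $q_k$ and $c_k$ are bounded, and taking $\lambda=l$ shows that $c_{-l}=O[(e^\gamma/l)^{2l}]$. For $k<0$ we have $p_k(0)=q_k(T)=0$, so (\ref{ck}) gives $c_0=(-\beta)^{-l}\,l!\,c_{-l}$ for every $l\ge1$. Letting $l\to\infty$ proves the claim.

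For the remaining $c_k$, multiply the second equation of (\ref{ck}) by $H_k\beta^k/k!$, where $H_k=1+\dots+1/k$ and $H_0=0$, and sum over $k\ge0$. The right side becomes $\sum_{k\ge1}\beta^kc_k/k!$. By the boundary conditions the left side becomes $(H_n-H_m)\langle F,\Psi\rangle/C$. Therefore
\begin{equation}\label{harm}
\langle F,\varepsilon\rangle=i(H_m-H_n)\langle F,\Psi\rangle,\qquad\text{that is,}\qquad
\Pi\tilde\Pi\varepsilon=i\sum_{k\ge0}H_k\big(J_kJ_k^\dagger-\tilde J_k\tilde J_k^\dagger\big)\Psi .
\end{equation}
Both $J_kJ_k^\dagger\Psi$ and $\tilde J_k\tilde J_k^\dagger\Psi$ have norm $a_k$, while $H_k\le k$ and $\sum k^2a_k^2=\beta^2$. It follows that $\|\Pi\tilde\Pi\varepsilon\|\le2\beta$ for all $T$. With (\ref{LJ}) and (\ref{split}) we obtain
\begin{equation}\label{L}
L=\sqrt T/I_0+O(1).
\end{equation}

The measurement that removes the second term of (\ref{split}) is that of
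\begin{equation}
A=J_0^\dagger\,\Delta\Phi\,J_0 .
\end{equation}
This operator acts on the beam alone. Its mean is the mean count of a loop started at a random phase, but it fluctuates less than that count. Replacing a measurement by its first-moment operator is a standard step in quantum estimation \cite{Holevo,Personick}. To evaluate its effect, note that $J_m^\dagger\Delta\Phi J_m=A$ for every $m$. For $k=m-n\ne0$, equation (\ref{prod}) gives
\[
(g|J_m^\dagger\Delta\Phi J_n|f)=e^{\int\bar gf\,dt}\int_0^{2\pi}e^{ik\Phi}\,v(0,\Phi)\,\frac{d\Phi}{2\pi},
\]
where $v$ is the periodic solution of $\partial_tv+v''/2+b\,(1+v')=0$ with $v(T,\Phi)=0$. The function $w=1+v'$ obeys $-\partial_tw=w''/2+(bw)'$ with $w(T,\Phi)=1$. In reversed time this is the Fokker-Planck equation with drift $-b$ and a uniform start, which corresponds in (\ref{prod}) to the amplitudes $f^\circ(t)=-f(T-t)$ and $g^\circ(t)=-g(T-t)$. An integration by parts thus gives
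\begin{equation}
(g|J_m^\dagger\Delta\Phi J_n|f)=\frac ik\,\big\langle\cE_{g^\circ},e^{ik\Phi_T}\cE_{f^\circ}\big\rangle .
\end{equation}
Since $|f)\mapsto|f^\circ)$ is unitary, $\|J_m^\dagger\Delta\Phi J_n\|\le1/|m-n|$. Consequently
\begin{equation}\label{xi}
Q\,\Delta\Phi\,\Psi=A\Psi+\xi,\qquad\|\xi\|\le\sum_na_n\Big(\sum_{k\ne0}k^{-2}\Big)^{1/2}=O(1).
\end{equation}
As $\Pi A\Psi=A\Psi$, we have $(\Delta\phi-A)\Psi=\Pi\varepsilon+\Pi\xi$, whose norm is at most $L+O(1)$. Cutting off $\Delta\Phi$ at large values in the definition of $A$ gives bounded self-adjoint observables whose errors converge to this norm. Measuring them in the two arms, and subtracting any mean error, proves $\sigma(T)\le\sqrt{DT}+O(1)$ without knowledge of the initial phases.

For the converse we may reveal $\phi_0$. Reversing the time order of the beam is unitary and preserves the statistics of the phase, so it is equivalent to reveal $\phi_T$ modulo $2\pi$. By Naimark's theorem, any estimate is then the outcome of a self-adjoint operator $B(\phi_T)$ acting on the beam and an ancilla. Functions of $\phi_T$ commute with $\tilde Q$, and hence so does $B(\phi_T)$. Leaving the ancilla implicit, the error satisfies
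\begin{equation}
\|(\Delta\phi-B)\Psi\|\ge\|(1-\tilde Q)\Delta\phi\,\Psi\|=\|(1-Q)\Delta\Phi\,\Psi\|\ge L-\|\xi\|,
\end{equation}
where we used $(Q-\Pi)\Delta\Phi\,\Psi=(1-\Pi)\xi$. For a joint measurement on both arms we apply $1-\tilde Q_1\tilde Q_2$ instead. This leaves $\zeta_1\otimes\Psi_2-\Psi_1\otimes\zeta_2$, with $\zeta_j=(1-\tilde Q_j)\Delta\phi_j\Psi_j$ orthogonal to $\Psi_j$. The squared errors of the two arms therefore add, which completes the proof of (\ref{drift}).

The gain appears in the visibility when $\delta\to0$ with $\delta^2T$ fixed. For the loops, the martingale central limit theorem applied to $G(x_t)$ makes the count error Gaussian with variance $2DT$. In this limit it is independent of $x_T$ modulo $2\pi$, because (\ref{loop}) is mixing on the circle. Alternatively, we can measure $A$ on successive long blocks, and run the loops from random initial phases only on a last block before the photon arrives. The operator $A$ is invariant under a constant phase shift of the beam, so the errors in different blocks are independent and the ordinary central limit theorem applies. By (\ref{drift}) their variance per unit time approaches $D$ as the blocks are made longer. The limiting visibilities are thus
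\begin{equation}
V_{\text{loop}}=V_{\max}\,e^{-\delta^2DT},\qquad V_A=V_{\max}\,e^{-\delta^2DT/2}.
\end{equation}
Since $D$ falls roughly as $e^{-4\beta}$, this matters for faint references.

We have obtained the exact visibility limit of a stabilized and continuously adjustable MZ interferometer, together with the least growth rate of the error in its fringe count. The first is attained with standard components. The second improves on the count of those same loops by a factor of two, although we do not know a simple optical implementation of $A$. We report no experiment and claim no measured record. The limits hold for Wiener noise, from which real fibers can depart \cite{Liu26}, and for a coherent one-way reference of constant flux. Squeezed references, and corrections that use light arriving after the photon, are not covered. Within this model, (\ref{Vmax}) and (\ref{drift}) fix the reference flux that a repeater or twin-field link needs to reach a prescribed stability.

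\end{document}
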